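\documentclass{amsart}
\usepackage{mathtools, microtype, mathrsfs, amssymb, enumerate, hyperref}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\AA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cO{\mathscr{O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\rR{\mathrm{R}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\proj{\operatorname{Proj}}
\newcommand\gal{\operatorname{Gal}}
\newcommand\cha{\operatorname{char}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title[Tame quotient singularities and parity on a conic]{Tame quotient singularities in dimension $2$\\ and parity on a conic}
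\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tame quotient singularity is of type $\mathrm{R}$ when, on each of its twisted forms, the marked rational point lifts to a resolution. Bresciani determined the singularities of type $\mathrm{R}$ in dimension $2$.

We give a short proof of his theorem, valid in every characteristic. We deduce it from the fact that divisors on a conic without rational points have even degree, with no use of gerbes, minimal resolutions or continued fractions.
\end{abstract}

\maketitle

Throughout, $k$ is a field and $K$ is a separably closed field, which is a separable closure of $k$ unless we say otherwise. Varieties are separated, of finite type and geometrically integral. By a \emph{singularity} over $k$ we mean a tame quotient singularity of dimension $2$. This is a pair $(S,s)$, with $s\in S(k)$, where $S$ is a $2$-dimensional variety that is étale locally the quotient of a smooth surface by a finite group whose order is invertible in $k$.

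Following Bresciani and Vistoli \cite{BV}, call $(S,s)$ \emph{liftable} if a resolution $\tilde{S}\to S$ has a rational point over $s$. The choice of $\tilde{S}$ is irrelevant, by the Lang--Nishimura theorem. A \emph{twisted form} of $(S,s)$ is a singularity $(U,u)$ over some field $k'$ such that the two acquire a common étale neighbourhood over a common extension of $k$ and $k'$. When all its twisted forms are liftable, $(S,s)$ is \emph{of type $\rR$}.

\subsection*{The role of singularities of type $\rR$}

A point of type $\rR$ can replace the smooth point in the Lang--Nishimura theorem, and this can be checked after extending the base field. The main application is to fields of moduli: a proper variety with a smooth marked point and a finite, étale, tame automorphism group is defined over its field of moduli whenever the image of the point in the quotient is of type $\rR$ \cite[Theorem 1]{Bre}.

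\subsection*{Known proofs and a new one}

Let $1\le d\le n$ be coprime integers with $n$ invertible in $K$, and let $\zeta_{n}\in K$ be a primitive $n$-th root of unity. Put $G_{n,d}=\langle\diag(\zeta_{n},\zeta_{n}^{d})\rangle\subset\GL_{2}(K)$. A singularity has \emph{type $\frac1n(1,d)$} if over $K$ it shares an étale neighbourhood with $(\AA^{2}/G_{n,d},[0])$. The purpose of this note is a simpler proof of the following classification.

\begin{theorem}[{Bresciani \cite[Theorem 4]{Bre}}]\label{thm:main}
For a $2$-dimensional tame quotient singularity $(S,s)$ over a separably closed field $K$, these conditions are equivalent.
\begin{itemize}
	\item $(S,s)$ fails to be of type $\rR$.
	\item $(S,s)$ has type $\frac1n(1,d)$, with $n$ even and invertible in $K$, and with $d\equiv\pm1$ modulo each prime power that divides $n$ (the sign may depend on the prime power).
\end{itemize}
\end{theorem}

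The proof in \cite{Bre} has four parts. Non-cyclic singularities are excluded by means of the fundamental gerbe or, following Vistoli, by Brieskorn's classification. For cyclic ones, the Galois action on the minimal resolution constrains the Hirzebruch--Jung expansion of $n/d$. This constraint is turned into congruences by comparing equivariant resolutions along coverings of odd degree, and then expanding four families of fractions. Lastly, non-liftable forms are built from an explicit descent datum.

Koll\'ar \cite[Corollary 5, Remark 53]{Kol} describes twisted forms through Galois cohomology and, for surfaces, through symmetries of the resolution graph. Bresciani and Yang \cite[Theorem 1.4]{BY} classify the faithful neutral representations of dimension $2$, which by \cite[Theorem 3.2]{BVY} extends Theorem~\ref{thm:main} to groups with pseudoreflections. Their framework is that of gerbes and their normalizers, with a criterion in terms of permutation modules for diagonal groups.

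Our argument takes place on a single curve. A non-liftable form of $\AA^{2}/G$ gives a form of $\PP^{1}/G$ on which every divisor has even degree. Applied to the branch divisor, this shows that $G=G_{n,d}$. Applied to the divisor of one homogeneous polynomial, it shows that
\[x^{i}y^{j}\text{ is $G$-invariant}\quad\Longrightarrow\quad i\equiv j\pmod{2m},\]
where $m$ is the order of the image of $G$ in $\PGL_{2}$. The monomials $x^{n}$ and $x^{n-d}y$ then give the condition of the theorem in the form
\[n\text{ is even and }d^{2}\equiv1\pmod{2n}.\]
This step, Proposition~\ref{prop:parity}, is the main new point: it replaces the second and third parts of the original proof, and it treats all pairs $(n,d)$ at once. For the converse we take a cone over a conic without rational points, so there is no descent datum to construct.

\subsection*{Sources and prerequisites}

The form of $\PP^{1}/G$ is the \emph{associated variety} of \cite[\S 6.4]{BV}. We obtain it by Galois descent, in the manner of Dèbes and Emsalem \cite{DE}. Lifting automorphisms to the smooth cover goes back to Prill \cite{Pri}, and the passage to graded forms appears in \cite{Kol}. The count of branch points in Proposition~\ref{prop:cyclic} is the tame case of Bresciani's argument in \cite[Proposition 2]{Bre-div}. Describing graded rings by $\QQ$-divisors is an idea of Dolgachev, Pinkham \cite{Pin} and Demazure \cite{Dem}.

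None of these works is assumed. Apart from basic facts on curves and henselian rings, we use four classical results.
\begin{itemize}
	\item \emph{Chevalley--Shephard--Todd} \cite[Ch.~V, \S 5]{Bou}. If a finite subgroup $N\subset\GL_{2}(K)$ of order invertible in $K$ is generated by pseudoreflections, then $K[x,y]^{N}$ is a polynomial ring.
	\item \emph{Purity} \cite[Exp.~X, Th.~3.4]{SGA2}. A finite étale cover of the punctured spectrum of a regular local ring of dimension $2$ extends to a finite étale cover of the whole spectrum.
	\item \emph{Galois descent} \cite[\S 1.3]{Poo}. If $\Gamma=\gal(K/k)$ acts semilinearly and with open stabilizers on a $K$-vector space $W$, then $W=W^{\Gamma}\otimes_{k}K$.
	\item \emph{Lang--Nishimura} \cite[Theorem 3.6.11]{Poo}. If a $k$-variety with a smooth rational point maps rationally to a proper $k$-variety $Y$, then $Y(k)\neq\emptyset$.
\end{itemize}

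\section{The associated conic}\label{sec:conic}

Call a finite subgroup $G\subset\GL_{2}(K)$ \emph{small} if its order is invertible in $K$ and no element other than the identity has $1$ as an eigenvalue. It acts on $K[x,y]$ by linear substitutions, and hence on the henselization $A$ of $K[x,y]$ at the origin. The ring $A^{G}$ is the henselian local ring of $\AA^{2}/G$ at $[0]$. Write $\fm$ for the maximal ideal of $A$.

Two singularities over $K$ share an étale neighbourhood exactly when their henselian local rings are $K$-isomorphic. The next lemma is standard, and we include the proof for completeness.

\begin{lemma}\label{lem:linear}\hfil
\begin{enumerate}[\upshape (i)]
	\item For each singularity $(S,s)$ over $K$ there are a small group $G$ and a $K$-isomorphism $\cO^{h}_{S,s}\simeq A^{G}$.
	\item If $G,G'$ are small, every ring isomorphism $A^{G}\to A^{G'}$ extends to an automorphism of $A$. If the isomorphism is $K$-linear, then $G$ and $G'$ are conjugate in $\GL_{2}(K)$.
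\end{enumerate}
\end{lemma}

\begin{proof}
(i) By definition, $\cO^{h}_{S,s}$ is the ring of invariants of a finite group $G$, of order invertible in $K$, acting faithfully on the henselian local ring $A'$ of a smooth surface at a closed point. Taking invariants is exact, so the residue field of $A'$ is Galois over $K$, hence equal to $K$. Averaging gives an equivariant section of $\fm_{A'}\to\fm_{A'}/\fm_{A'}^{2}$, and thus an isomorphism $A'\simeq A$ that makes the action linear. Let $N\subset G$ be the normal subgroup generated by pseudoreflections. If $N$ is trivial, then $G$ is small. Otherwise, since $\AA^{2}/N$ is smooth, we start again with the smaller group $G/N$ acting on $A^{N}$.

(ii) Small groups act freely on $X=\spec A\smallsetminus\{\fm\}$. By purity $X$ is simply connected, because $A$ is regular and strictly henselian. So $X$ is the universal étale cover of the punctured spectra $X/G$ and $X/G'$ of the two rings. An isomorphism between these lifts to an automorphism of $X$, hence of $\cO(X)=A$, which conjugates one deck group into the other. For the last claim, consider its action on $\fm/\fm^{2}$.
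\end{proof}

Now let $(S,s)$ be a singularity over $k$. Choose a small group $G$ and an identification
\[\cO^{h}_{S,s}\otimes_{k}K=\cO^{h}_{S_{K},s}=A^{G}.\]
The group $\Gamma=\gal(K/k)$ acts on this ring with open stabilizers. Let $\Delta$ be the group of those automorphisms of $A$ that extend an element of $\Gamma$. By Lemma~\ref{lem:linear}(ii) there is an exact sequence
\[1\to G\to\Delta\to\Gamma\to1.\]

The group $\Delta$ acts on the graded ring $\bigoplus_{i}\fm^{i}/\fm^{i+1}=K[x,y]$, extending the linear action of $G$. Hence $\Gamma$ acts semilinearly on $K[x,y]^{G}$, preserving degrees. This graded action also has open stabilizers, since an automorphism that fixes an element of $A^{G}$ fixes its leading form. From now on, $\Delta$ and $\Gamma$ act on polynomials through the graded action. Setting $B=K[x,y]^{\Delta}$, Galois descent gives
\begin{equation}\label{eq:descent}
	B\otimes_{k}K=K[x,y]^{G}.
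\end{equation}

Put $E=\proj B$. Then $E_{K}=\PP^{1}_{K}/G$ is isomorphic to $\PP^{1}_{K}$ by Lüroth's theorem, so $E$ is a smooth projective curve of genus $0$ over $k$. The quotient map
\[\pi\colon\PP^{1}_{K}\to E_{K}\]
is equivariant with respect to $\Delta\to\Gamma$. Its degree $m$ is the order of the image $\bar{G}$ of $G$ in $\PGL_{2}(K)$.

\begin{lemma}\label{lem:even}
If $(S,s)$ is not liftable, every $\Gamma$-invariant divisor on $E_{K}$ has even degree.
\end{lemma}

\begin{proof}
Let $V$ be the valuation ring of the $\fm$-adic order on the fraction field of $A$. Taking ratios of leading forms identifies its residue field with $K(x/y)$, compatibly with $\Delta$. The subfield $k(S)$ of the fraction field is fixed pointwise by $\Delta$. Hence the valuation ring $V\cap k(S)$, which dominates $\cO_{S,s}$, has residue field contained in $K(x/y)^{\Delta}=k(E)$. If $\tilde{S}\to S$ is a resolution, the valuative criterion of properness now gives a $k$-morphism from $\spec k(E)$ to the fibre $\tilde{S}_{s}$. It extends to $E\to\tilde{S}_{s}$, as $E$ is a smooth curve and the fibre is proper. Therefore $E(k)=\emptyset$.

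An invariant divisor on $E_{K}$ descends to $E$. If its degree were odd, adding a multiple of a canonical divisor, which has degree $-2$, would give a divisor of degree $1$. By Riemann--Roch this would be linearly equivalent to a rational point.
\end{proof}

\section{\texorpdfstring{$\rR$}{R}-singularities of surfaces}

We keep the notation of \S\ref{sec:conic}, and draw two consequences from Lemma~\ref{lem:even}.

\begin{proposition}\label{prop:cyclic}
If $(S,s)$ is not liftable, then $G=G_{n,d}$ for some $n,d$, after a linear change of coordinates.
\end{proposition}

\begin{proof}
The elements of $G$ are diagonalizable over $K$, so each non-trivial element of $\bar{G}$ fixes exactly two points of $\PP^{1}(K)$. Let $P_{1},\dots,P_{r}\in E(K)$ be the distinct images of all these points. Let $e_{i}$ be the order of the stabilizer in $\bar{G}$ of a point over $P_{i}$, so that $2\le e_{i}\le m$. Counting the pairs formed by a non-trivial element and one of its fixed points, we find
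\[2(m-1)=\sum_{i=1}^{r}\frac{m}{e_{i}}(e_{i}-1)\ge\frac{rm}{2},\]
so $r\le3$. Since $\Delta$ normalizes $G$, the divisor $P_{1}+\dots+P_{r}$ is $\Gamma$-invariant, and $r$ is even by Lemma~\ref{lem:even}.

If $r=0$, then $m=1$. If $r=2$, then $m/e_{1}+m/e_{2}=2$, so $e_{1}=e_{2}=m$. Either way $G$ fixes two points of $\PP^{1}(K)$, and we may take it to be diagonal. As $G$ is small, both diagonal entries are injective characters $G\to K^{*}$, which gives $G=G_{n,d}$.
\end{proof}

\begin{proposition}\label{prop:parity}
Suppose that $(S,s)$ is not liftable and that $G=G_{n,d}$. Then $i\equiv j\pmod{2m}$ for every $G$-invariant monomial $x^{i}y^{j}$. Consequently, $n$ is even and $d^{2}\equiv1\pmod{2n}$.
\end{proposition}

\begin{proof}
Let $P,Q\in E(K)$ be the images of the points $x=0$ and $y=0$. These two points are fixed by $G$, so $P\neq Q$, $\pi^{*}P=m\dv(x)$ and $\pi^{*}Q=m\dv(y)$.

By \eqref{eq:descent} there is a non-zero homogeneous $f\in B$ of degree $i+j$. Then $h=f/(x^{i}y^{j})$ is a rational function on $E_{K}$, and we can form the $\QQ$-divisor
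\[D=\dv(h)+\frac{i}{m}P+\frac{j}{m}Q\]
on $E_{K}$. Its pullback $\pi^{*}D=\dv(f)$ is $\Delta$-invariant, and $\pi^{*}$ is injective, so $D$ is $\Gamma$-invariant. The same then holds for its integral and fractional parts
\[\lfloor D\rfloor=\dv(h)+\Bigl\lfloor\frac im\Bigr\rfloor P+\Bigl\lfloor\frac jm\Bigr\rfloor Q,\qquad \{D\}=\Bigl\{\frac im\Bigr\}P+\Bigl\{\frac jm\Bigr\}Q.\]
The two coefficients of $\{D\}$ are equal: otherwise the point with the larger one would be fixed by $\Gamma$, against Lemma~\ref{lem:even}. Therefore
\[\frac{i-j}{m}=\Bigl\lfloor\frac im\Bigr\rfloor-\Bigl\lfloor\frac jm\Bigr\rfloor\equiv\deg\lfloor D\rfloor\equiv0\pmod 2,\]
again by Lemma~\ref{lem:even}. This proves the first claim.

The invariant monomials $x^{n}$ and $x^{n-d}y$ now give $2m\mid n$ and $2m\mid d+1$. Moreover $n\mid m(d-1)$, because the $m$-th power of $\diag(\zeta_{n},\zeta_{n}^{d})$ is scalar. So $2n$ divides $2m(d-1)$, which divides $d^{2}-1$.
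\end{proof}

\subsection{Critical pairs}

We borrow the following name from \cite{Bre}, where the same pairs are defined through continued fractions.

\begin{definition}
A pair of integers $(n,d)$ with $1\le d\le n$ is \emph{critical} if $n$ is even and $d^{2}\equiv1\pmod{2n}$.
\end{definition}

\begin{lemma}\label{lem:critical}
For integers $1\le d\le n$, these conditions are equivalent.
\begin{enumerate}[\upshape (i)]
	\item The pair $(n,d)$ is critical.
	\item $n$ is even, and $d\equiv\pm1$ modulo each prime power that divides $n$.
	\item $n=2ab$ for some positive integers $a,b$ with $2a\mid d-1$ and $2b\mid d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition forces $n$ to be even and $d$ to be odd, so assume this. Then (i) says that $\frac n2$ divides the product of the coprime integers $\frac{d-1}{2}$ and $\frac{d+1}{2}$. Condition (ii) says that each prime power dividing $\frac n2$ divides one of them, and (iii) says that $\frac n2$ is the product of a divisor of the first and a divisor of the second. These are equivalent by unique factorization.
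\end{proof}

\subsection{Non-liftable cones}

We now show that every critical pair occurs. The description of $G_{n,d}$ by the integers $a,b$ used below agrees with the description of the non-neutral groups in \cite[Theorem 1.4]{BY}.

\begin{lemma}\label{lem:cone}
Let $(n,d)$ be critical, with $n$ invertible in $k$. If there is a smooth conic $C$ over $k$ with $C(k)=\emptyset$, then there is a non-liftable singularity of type $\frac1n(1,d)$ over $k$.
\end{lemma}

\begin{proof}
Write $n=2ab$ as in Lemma~\ref{lem:critical}(iii). The Laurent monomials $(xy)^{a}$ and $(x/y)^{b}$ are invariant under $G_{n,d}$, since $n$ divides $a(1+d)$ and $b(1-d)$. In the group of all Laurent monomials they generate a subgroup of index $2ab=n$. The subgroup of invariant ones also has index $n$, so the two coincide. Hence $K[x,y]^{G_{n,d}}$ has the basis
\begin{equation}\label{eq:basis}
	(xy)^{ai}(x/y)^{bj},\qquad i,j\in\mathbb{Z},\quad b|j|\le ai.
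\end{equation}

As $n$ is even, $\cha k\neq2$ and we may diagonalize the equation of $C$. A coordinate line then cuts out a divisor $H\subset C$ such that $H_{K}$ consists of two distinct $K$-points. Let $t$ be an indeterminate, and consider the graded ring
\[T=\bigoplus_{i\ge0}\operatorname{H}^{0}\bigl(C,\cO(\lfloor ai/b\rfloor H)\bigr)\,t^{i}\subset k(C)[t].\]
Its part of degree $0$ is $k$, so the vertex $u$ of $U=\spec T$ is a rational point.

Choose a coordinate $w$ on $C_{K}\simeq\PP^{1}_{K}$ with $H_{K}=[0]+[\infty]$. Then $T\otimes_{k}K$ has the basis $t^{i}w^{j}$ with $b|j|\le ai$. By \eqref{eq:basis}, the substitution $t\mapsto(xy)^{a}$, $w\mapsto(x/y)^{b}$ gives an isomorphism
\[(U_{K},u)\simeq(\AA^{2}_{K}/G_{n,d},[0]).\]
It follows that $U$ is a variety, and that the isomorphism is defined over a finite separable extension of $k$. Thus $(U,u)$ is a singularity of type $\frac1n(1,d)$.

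The fraction field of $T$ contains $k(C)$, because $T$ contains $\operatorname{H}^{0}(C,\cO(H))\,t^{b}$ and $H$ is very ample. So any resolution of $U$ maps rationally to $C$, and by Lang--Nishimura it has no rational points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $K$ is the field in the statement. Suppose that $(S,s)$ has a non-liftable twisted form $(U,u)$, and choose a separably closed extension $L$ of both base fields over which the two share an étale neighbourhood. By Propositions~\ref{prop:cyclic} and \ref{prop:parity}, $(U,u)$ has type $\frac1n(1,d)$ for a critical pair $(n,d)$, with $n$ invertible in $L$. Write $\cO^{h}_{S,s}\simeq A^{G}$ with $G\subset\GL_{2}(K)$ small. By Lemma~\ref{lem:linear}(ii), applied over $L$, the group $G$ is conjugate to $G_{n,d}$ in $\GL_{2}(L)$. It is therefore generated by a matrix of order $n$ with eigenvalues $\zeta_{n},\zeta_{n}^{d}$, and such a matrix is diagonalizable over $K$. So $(S,s)$ has type $\frac1n(1,d)$, and Lemma~\ref{lem:critical} gives the stated congruences.

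Conversely, suppose that $(S,s)$ satisfies the second condition. Then $(n,d)$ is critical by Lemma~\ref{lem:critical}, and $\cha K\neq2$. Over the rational function field $K(\alpha,\beta)$, the smooth conic
\[X^{2}+\alpha Y^{2}+\beta Z^{2}=0\]
has no rational points. Indeed, for $X,Y,Z\in K[\alpha,\beta]$ not all zero, the lexicographically leading monomials of the non-zero summands have distinct exponent vectors modulo $2$, so the largest one cannot cancel. Lemma~\ref{lem:cone} gives a non-liftable singularity of type $\frac1n(1,d)$ over $K(\alpha,\beta)$, and this is a twisted form of $(S,s)$.
\end{proof}

\begin{remark}
The proof also recovers the refinements over a fixed field $k$ in \cite[Corollary 14, Lemma 15]{Bre}. If $\cha k=2$, all singularities are liftable, since Proposition~\ref{prop:parity} would make $|G|$ even. For a critical pair $(n,d)$ with $n$ invertible in $k$, a non-liftable singularity of type $\frac1n(1,d)$ exists over $k$ exactly when some smooth conic over $k$ has no rational points. One direction is Lemma~\ref{lem:cone}, and for the other the conic is $E$.
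\end{remark}

\end{document}
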